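\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[$2$-Elongated Plane Partitions and Integrality]{$2$-Elongated Plane Partitions Modulo Powers of 7: A Short Proof by Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Smoot proved that the 2-elongated plane partition function $d_2(n)$ is divisible by $7^{\lfloor\alpha/2\rfloor}$ whenever $8n\equiv 1\pmod{7^{\alpha}}$. They deduced this from a structure theorem for a sequence of modular functions on $\mathrm{X}_0(14)$, whose proof requires extensive computer algebra. We give a short proof of both results which can be checked by hand. No image of the operator $U_7$ is computed. Instead, we write $7U_7(f)$ as a sum of seven functions which, after scaling, are integral over a discrete valuation ring. The only numerical inputs are the classical modular equation of seventh order and two identities which are verified from $q$-expansions through $q^6$.
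\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The model for all partition congruences modulo prime powers is the following theorem, which goes back to Ramanujan \cite{Ramanujan} and was completed by Watson \cite{Watson} and Atkin \cite{Atkin}.

\begin{theorem}
Let $\ell\in\{5,7,11\}$ and $24n\equiv 1\pmod{\ell^{\alpha}}$, with $n,\alpha\ge 1$. Then $p(n)$ is divisible by $\ell^{\alpha}$ if $\ell\ne 7$, and by $7^{\lfloor\alpha/2\rfloor+1}$ if $\ell=7$.
\end{theorem}

Most proofs of such families follow one plan. The image of each of a finite list of modular functions under $U_{\ell}$ is computed explicitly, and a modular equation then propagates the observed powers of $\ell$. At composite level this list becomes long. An example is the following family for the 2-elongated plane partition function.

\begin{theorem}[Banerjee--Smoot \cite{BS}]\label{cong}
If $n,\alpha\ge 1$ and $8n\equiv 1\pmod{7^{\alpha}}$, then $7^{\lfloor\alpha/2\rfloor}$ divides $d_2(n)$.
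\end{theorem}

The proof in \cite{BS}, which is the only earlier one known to us, uses the localization method. It needs modular equations of degree 14, a list of 56 computer-verified relations, and a chain of ideals over $\Z/49\Z$ which tracks the terms that fail to gain a factor of 7. We give a proof which needs none of these.

\subsection{Elongated Diamonds and the Main Theorem}

Andrews and Paule \cite{AP} showed that $k$-elongated plane partition diamonds have the generating function
\[
D_k(q):=\sum_{n\ge 0}d_k(n)q^n=\prod_{m\ge 1}\frac{(1-q^{2m})^k}{(1-q^m)^{3k+1}}.
\]
Put $L_0:=1$, and for $\alpha\ge 1$ put
\begin{equation}\label{Ldef}
L_{\alpha}:=\Phi_{\alpha}\sum_{8n\equiv 1\bmod 7^{\alpha}}d_2(n)q^{\lfloor n/7^{\alpha}\rfloor+1},\qquad
\Phi_{\alpha}:=\begin{cases}1/D_2(q^7),&\alpha\text{ odd},\\ 1/D_2(q),&\alpha\text{ even}.\end{cases}
\end{equation}
Let $q=e^{2\pi i\tau}$ with $\tau\in\mathbb{H}$, and write $\eta_{\delta}:=\eta(\delta\tau)$, where $\eta$ is Dedekind's eta function. Define
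\[
z:=\frac{\eta_2^7\eta_7}{\eta_1^7\eta_{14}},\qquad u:=\frac{\eta_2^4\eta_7^8}{\eta_1^8\eta_{14}^4},\qquad x:=\frac{z-1}{7},\qquad y:=\frac{u-1}{8},\qquad r_L:=\frac{x+3x^2+x^3+6y+5xy}{7}.
\]
The main theorem of \cite{BS} is the following strengthening of Theorem \ref{cong}.

\begin{theorem}[Banerjee--Smoot]\label{main}
Let $\alpha\ge 1$ and $\psi(\alpha):=\lfloor 7^{\alpha+1}/16\rfloor$. For some integer $k_{\alpha}$ we have
\[
\frac{(1+7x)^{\psi(\alpha)}}{7^{\lfloor\alpha/2\rfloor}}L_{\alpha}+k_{\alpha}r_L\in\Z[x]\oplus y\Z[x].
\]
\end{theorem}

We deduce both theorems from a single estimate in the coordinates
\[
s:=1+8x,\qquad t:=\frac{\eta_7^4}{\eta_1^4}.
\]
Let $v_7$ denote the 7-adic valuation.

\begin{theorem}\label{estimate}
For every $\alpha\ge 0$ there is a finite expansion
\[
\frac{L_{\alpha}}{7^{\lfloor\alpha/2\rfloor}}=\sum_{i=0}^{2}\sum_{j\ge 0}c_{ij}s^it^j,\qquad c_{ij}\in\Q,\qquad 8v_7(c_{ij})\ge\max\{0,\ 7(i+2j)-32\}.
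\]
\end{theorem}

The idea is as follows. The function $7U_7(f)$ is the sum of the seven functions $f((\tau+\mu)/7)$. We bound each summand separately, by showing that a suitable multiple of it is integral over a valuation ring. This gives fractional lower bounds for the $v_7(c_{ij})$, which we may round up. The bounds are too weak only when $i+2j$ is small, and those coefficients are controlled by the zeros of $L_{\alpha}$ at two cusps.

Several ingredients come from earlier work. The functions $L_{\alpha},z,u,x,y,r_L$ and the recursion for $L_{\alpha}$ are those of \cite{BS}, although we assume no result of that paper. Working in a module over the polynomials in a Hauptmodul of prime level is the approach of Paule and Radu \cite{PR}, carried out on $\Gamma_0(14)$ by Chen, Chen and Garvan \cite{CCG}. The closest work to ours is that of Chen, Xu and Yin \cite{CXY}. They use both $t$ and $s$ (their $p_0$) to prove an estimate of the same shape for $d_3(n)$, starting from 42 computer-verified relations. Estimating $\ell U_{\ell}$ as a trace is an idea from the theory of overconvergent modular forms of Dwork and Katz \cite{Katz}. Calegari \cite{Calegari} explains the bearing of that theory on Ramanujan's congruences, and Li \cite{Li} gives a different $\ell$-adic approach to them. Our argument is an elementary version of the trace estimate, and does not rely on this theory.

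\subsection{Outline}

Section \ref{setup} recalls the classical facts that we use and bounds the orders of $L_{\alpha}$ at the cusps. Section \ref{algebra} gives the relation between $s$ and $t$ and two lemmas on integrality. Section \ref{stability} proves Theorems \ref{estimate}, \ref{main} and \ref{cong}. Section \ref{further} applies the same argument to $d_3(n)$.

\section{Setup}\label{setup}

\subsection{A Review of the Classical Theory}

Our modular functions are holomorphic on $\mathbb{H}$ and meromorphic at the cusps. The curve $\mathrm{X}_0(14)$ has genus 1. Its cusps are $[\infty],[1/7],[1/2],[0]$, of widths $1,2,7,14$, and the class of a reduced fraction $a/c$ is determined by $\gcd(c,14)$; see \cite[Chapter 3]{DS}. If $\gamma\in\mathrm{SL}(2,\Z)$ sends $\infty$ to $a/c$, let $e_{a/c}(f)$ be the least exponent of $q$ in $f(\gamma\tau)$. For a function on $\mathrm{X}_0(14)$, the order $\ord_{a/c}(f)\in\Z$ is $e_{a/c}(f)$ times the width.

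By Newman's criterion \cite{Newman}, $f=\prod_{\delta\mid N}\eta_{\delta}^{r_{\delta}}$ is a modular function for $\Gamma_0(N)$ if $\sum r_{\delta}=0$, both $\sum\delta r_{\delta}$ and $\sum(N/\delta)r_{\delta}$ are multiples of 24, and $\prod\delta^{r_{\delta}}$ is a rational square. The transformation law of $\eta$ gives
\begin{equation}\label{etaorder}
e_{a/c}(f)=\sum_{\delta\mid N}\frac{r_{\delta}\gcd(c,\delta)^2}{24\delta}.
\end{equation}
Hence $t,z,u$ are modular functions for $\Gamma_0(14)$, with the following orders:
\begin{equation}\label{orders}
\begin{array}{c|rrrr}
 &[\infty]&[1/7]&[1/2]&[0]\\ \hline
t&1&2&-1&-2\\
z&0&0&2&-2\\
u&0&3&0&-3
\end{array}
\end{equation}
Since $(1-q)^7\equiv 1-q^7\pmod 7$, we have $z\equiv 1\pmod 7$. Thus $x,s,t\in\Z[[q]]$.

Write $f|_{\mu}(\tau):=f((\tau+\mu)/7)$. The operator
\[
U(f):=U_7(f)=\frac17\sum_{\mu=0}^{6}f|_{\mu}
\]
sends $\sum a(n)q^n$ to $\sum a(7n)q^n$, so that $U(f(q^7)g(q))=f(q)U(g(q))$. It takes modular functions for $\Gamma_0(98)$ to modular functions for $\Gamma_0(14)$ \cite[Lemma 7]{AL}.

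Finally, let $\xi:=\eta_{49}/\eta_1$. The classical modular equation of seventh order \cite{Watson} (see \cite{Garvan} for an elementary proof) is
\begin{equation}\label{modeq}
\xi^7=(7\xi^4+35\xi^5+49\xi^6)\,t(7\tau)+(1+7\xi+21\xi^2+49\xi^3+147\xi^4+343\xi^5+343\xi^6)\,t(7\tau)^2.
\end{equation}

\subsection{The Functions $L_{\alpha}$}

Let $\epsilon=\epsilon(\alpha)$ be 1 for even $\alpha$ and 0 for odd $\alpha$. By Newman's criterion,
\[
\A:=q^6\frac{D_2(q)}{D_2(q^{49})}=\frac{\eta_2^2\eta_{49}^7}{\eta_1^7\eta_{98}^2}
\]
is a modular function for $\Gamma_0(98)$.

\begin{lemma}\label{recursion}
For $\alpha\ge 0$ we have $L_{\alpha+1}=U(\A^{\epsilon}L_{\alpha})$. In particular, each $L_{\alpha}$ is a modular function for $\Gamma_0(14)$.
\end{lemma}

\begin{proof}
First, $U(\A)=D_2(q^7)^{-1}\sum_{n\ge 0}d_2(7n+1)q^{n+1}=L_1$. For $\alpha\ge 1$, the sum in \eqref{Ldef} is $\sum_{n\ge 0}a_{\alpha}(n)q^{n+1}$, where $a_{\alpha}(n):=d_2\bigl(7^{\alpha}n+(7^{\alpha+\epsilon}+1)/8\bigr)$. For odd and even $\alpha$ respectively, we get
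\[
U(L_{\alpha})=\frac{1}{D_2(q)}\sum_{n\ge 0}a_{\alpha}(7n+6)q^{n+1},\qquad U(\A L_{\alpha})=\frac{1}{D_2(q^7)}\sum_{n\ge 0}a_{\alpha}(7n)q^{n+1}.
\]
In each case the coefficient in the sum is $a_{\alpha+1}(n)$.
\end{proof}

\begin{lemma}\label{cusps}
For $\alpha\ge 1$ we have
\[
\ord_{\infty}(L_{\alpha})\ge 1,\qquad \ord_{1/7}(L_{\alpha})\ge\begin{cases}4,&\alpha\text{ odd},\\ 1,&\alpha\text{ even},\end{cases}\qquad \ord_{1/2}(L_{\alpha})\ge -2\psi(\alpha).
\]
\end{lemma}

\begin{proof}
The first bound is clear from \eqref{Ldef}. Let $\gamma\in\mathrm{SL}(2,\Z)$ send $\infty$ to $a/c$, and put $g=\gcd(a+\mu c,7c)$. Then
$\left(\begin{smallmatrix}1&\mu\\0&7\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}g&*\\0&7/g\end{smallmatrix}\right)$ with $\gamma'\in\mathrm{SL}(2,\Z)$, so
\[
e_{a/c}(f|_{\mu})=\frac{g^2}{7}\,e_{(a+\mu c)/(7c)}(f).
\]
We apply this to $f=\A^{\epsilon}L_{\alpha}$. By \eqref{etaorder}, the value of $e(\A)$ is $12$, $0$, $-6/49$ at reduced fractions with denominator $49$, $14$, $2$, respectively.

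For $a/c=1/7$, each fraction $(1+7\mu)/49$ is reduced and lies in $[1/7]$. Hence
\begin{equation}\label{ord7}
\ord_{1/7}(L_{\alpha+1})\ge\frac{\ord_{1/7}(L_{\alpha})+24\epsilon}{7}.
\end{equation}
As $L_0=1$ and orders are integers, the second bound follows.

For $a/c=1/2$, the fraction $(1+2\mu)/14$ is reduced and lies in $[\infty]$ unless $\mu=3$, when it equals $1/2$ and $g=7$. Hence
\[
\ord_{1/2}(L_{\alpha+1})\ge\min\{0,\ 7\ord_{1/2}(L_{\alpha})-6\epsilon\}.
\]
Since $\psi(\alpha)=(7^{\alpha+1}-7^{\epsilon})/16$, we have $\psi(0)=0$ and $\psi(\alpha+1)=7\psi(\alpha)+3\epsilon$. This gives the third bound.
\end{proof}

\section{Algebra Structure}\label{algebra}

\subsection{Two Identities}

\begin{lemma}\label{identities}
We have
\begin{align}
y&=2x+8x^2-zt,\label{id1}\\
x(1+8x)^2&=zt(1+16x-7t).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{orders}, the difference of the two sides has no pole other than $[0]$. The pole there has order at most 4 for \eqref{id1} and at most 6 for \eqref{id2}. It therefore suffices to compare expansions through $q^4$ and $q^6$, respectively. The definitions give
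\begin{align*}
x&=q+4q^2+13q^3+37q^4+95q^5+227q^6+\cdots,\\
t&=q+4q^2+14q^3+40q^4+105q^5+252q^6+\cdots,\\
zt&=q+11q^2+70q^3+341q^4+1400q^5+5082q^6+\cdots.
\end{align*}
Both sides of \eqref{id1} begin $q+5q^2+20q^3+69q^4$, and both sides of \eqref{id2} begin
\[
q+20q^2+205q^3+1477q^4+8511q^5+41875q^6.\qedhere
\]
\end{proof}

Multiplying these identities by 8 and using $8z=7s+1$, we obtain
\begin{equation}\label{st}
u=s^2-t-7st,\qquad s^3-(1+14t)s^2+(5t+49t^2)s+t+7t^2=0.
\end{equation}
In particular $s^2=u+8zt$, so $\ord_{1/7}(s)=1$ by \eqref{orders}. Thus $s^it^j$ has order $i+2j$ at $[1/7]$.

\subsection{The Function Space}

Let $\V$ be the space of modular functions for $\Gamma_0(14)$ which have a rational $q$-expansion and no pole at $[\infty]$ or $[1/7]$.

\begin{lemma}\label{basis}
The function $s$ has degree $3$ over $\C(t)$, and $\V=\Q[t]\oplus s\Q[t]\oplus s^2\Q[t]$.
\end{lemma}

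\begin{proof}
The polar divisors of $s$ and $t$ are $2[0]$ and $E:=[1/2]+2[0]$. Their degrees are coprime, so $s$ and $t$ generate the function field, and $s$ has degree 3 over $\C(t)$. For $n\ge 1$, the functions with poles bounded by $nE$ form a space of dimension $3n$, by the Riemann--Roch theorem. The $3n$ independent monomials $s^it^j$ with $i\le 2$ and $i+j\le n$ lie in this space, so they span it. They have rational $q$-expansions, so a function with a rational $q$-expansion has rational coordinates.
\end{proof}

From now on, sums $\sum c_{ij}s^it^j$ are finite and run over $0\le i\le 2$, $j\ge 0$. By Lemma \ref{cusps}, every $L_{\alpha}$ lies in $\V$.

\begin{lemma}\label{low}
Let $\alpha\ge 1$ and $L_{\alpha}=\sum c_{ij}s^it^j$. If $\alpha$ is odd, then $c_{ij}=0$ for $i+2j\le 3$. If $\alpha$ is even, then $c_{00}=0$ and $c_{10}=-c_{20}$.
\end{lemma}

\begin{proof}
For odd $\alpha$, Lemma \ref{cusps} shows that $L_{\alpha}/t$ lies in $\V$ and has order at least 2 at $[1/7]$. Its expansion therefore contains neither $1$ nor $s$, which proves the first claim. For even $\alpha$, the function $L_{\alpha}$ vanishes at $[1/7]$, where $(s,t)=(0,0)$, and at $[\infty]$, where $(s,t)=(1,0)$.
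\end{proof}

\subsection{Integrality}

Let $\rho:=7^{1/8}$. Let $v$ be the 7-adic valuation of $\Q(\rho)$, normalized by $v(\rho)=1$, and let $\mathcal{O}$ be its valuation ring. On $\Q$ we have $v=8v_7$. Put $S:=\rho^7s$ and $T:=\rho^{14}t$, and define
\[
B:=\left\{\frac{P(T)}{Q(T)}:\ P,Q\in\mathcal{O}[X],\ Q\not\equiv 0\bmod\rho\right\}.
\]
This is a discrete valuation ring with residue field $\F_7(T)$. The element $T$ is a unit of $B$, and $B\cap\Q(\rho)[T]=\mathcal{O}[T]$.

Call a meromorphic function on $\mathbb{H}$ \emph{$B$-integral} if it is a root of a monic polynomial over $B$. Such functions form a ring. A function which is a root of a monic polynomial with $B$-integral coefficients is again $B$-integral.

We will use \eqref{st} at two scales. For $s_k:=\rho^ks$ and $t_k:=\rho^{2k}t$ it becomes
\begin{gather}
\rho^{2k}u=s_k^2-t_k-\rho^{8-k}s_kt_k,\label{scaledu}\\
s_k^3-(\rho^k+2\rho^{8-k}t_k)s_k^2+(5t_k+\rho^{16-2k}t_k^2)s_k+\rho^kt_k+\rho^{8-k}t_k^2=0.\label{scaleds}
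\end{gather}

\begin{lemma}\label{coefficients}
Let $f=\sum c_{ij}s^it^j\in\V$ and $n\in\Z$. If $\rho^nf$ is $B$-integral, then $v(c_{ij})\ge 7(i+2j)-n$.
\end{lemma}

\begin{proof}
By Lemma \ref{basis}, equation \eqref{scaleds} with $k=7$ gives the minimal polynomial of $S$ over the fraction field of $B$. This polynomial has coefficients in $B$, and modulo $\rho$ it is $X^3+5TX$, which is separable over $\F_7(T)$. Its discriminant is therefore a unit of $B$. The discriminant multiplies every $B$-integral element of $\Q(\rho)(T,S)$ into $B\oplus BS\oplus BS^2$ \cite[Chapter I, Lemma 2.9]{Neukirch}. Hence
\[
\rho^nf=\sum\rho^{n-7(i+2j)}c_{ij}S^iT^j\in B\oplus BS\oplus BS^2,
\]
and so each $\rho^{n-7(i+2j)}c_{ij}$ lies in $\mathcal{O}$.
\end{proof}

\begin{lemma}\label{conjugates}
For $0\le\mu\le 6$, the functions $\rho\,s|_{\mu}$, $\rho^2\,t|_{\mu}$ and $\rho^{20}\A|_{\mu}$ are $B$-integral.
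\end{lemma}

\begin{proof}
Substituting $(\tau+\mu)/7$ for $\tau$ turns $t(7\tau)$ into $t$, and $u(7\tau)$ into $u$. Make this substitution in \eqref{modeq} and multiply by $\rho^{28}$. With $W:=\rho^4\xi|_{\mu}$ we find
\[
W^7=(\rho^6W^4+5\rho^2W^5+\rho^6W^6)T+(1+\rho^4W+3W^2+\rho^4W^3+3W^4+\rho^4W^5+W^6)T^2.
\]
Thus $W$ is $B$-integral. Comparing eta factors gives
\[
\xi^4=t(\tau)t(7\tau),\qquad \A^2=\xi^6u(\tau)u(7\tau).
\]
By the first identity, $\rho^2t|_{\mu}=W^4/T$ is $B$-integral. So is $\rho\,s|_{\mu}$, by \eqref{scaleds} with $k=1$. Next, \eqref{scaledu} with $k=1$ and $k=7$ shows that $\rho^2u|_{\mu}$ and $\rho^{14}u$ are $B$-integral. The second identity now gives
\[
\bigl(\rho^{20}\A|_{\mu}\bigr)^2=W^6\cdot\rho^2u|_{\mu}\cdot\rho^{14}u,
\]
so $\rho^{20}\A|_{\mu}$ is $B$-integral as well.
\end{proof}

\section{Stability}\label{stability}

\subsection{Proof of Theorem \ref{estimate}}

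Write $w=i+2j$. The bound to be proved is $v(c_{ij})\ge\max\{0,7w-32\}$, and it holds for $L_0=1$. Assume it for $f:=7^{-\lfloor\alpha/2\rfloor}L_{\alpha}=\sum c_{ij}s^it^j$, and write
\[
g:=7^{-\lfloor(\alpha+1)/2\rfloor}L_{\alpha+1}=\sum b_{ij}s^it^j.
\]
The $b_{ij}$ are rational, so $v(b_{ij})>-8$ implies $v(b_{ij})\ge 0$.

For every integer $w$ we have $\max\{0,7w-32\}\ge w-4$. Hence, by Lemma \ref{conjugates},
\[
\rho^4f|_{\mu}=\sum\rho^{4-w}c_{ij}\,\bigl(\rho\,s|_{\mu}\bigr)^i\bigl(\rho^2t|_{\mu}\bigr)^j
\]
is $B$-integral for each $\mu$.

If $\alpha$ is even, then $g=U(\A f)$, so
\[
\rho^{32}g=\sum_{\mu=0}^{6}\rho^{20}\A|_{\mu}\cdot\rho^4f|_{\mu}
\]
is $B$-integral. Lemma \ref{coefficients} gives $v(b_{ij})\ge 7w-32$. For $w\ge 4$ this bound exceeds $-8$, so $v(b_{ij})\ge 0$. For $w\le 3$ we have $b_{ij}=0$ by Lemma \ref{low}.

If $\alpha$ is odd, then $g=U(f)/7$, so
\[
\rho^{20}g=\sum_{\mu=0}^{6}\rho^4f|_{\mu}
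\]
is $B$-integral. Lemma \ref{coefficients} gives $v(b_{ij})\ge 7w-20$. For $w\ge 2$ this bound exceeds $-8$, so $v(b_{ij})\ge 0$. By Lemma \ref{low}, the two remaining coefficients are $b_{00}=0$ and $b_{10}=-b_{20}$. This completes the induction.\qed

\subsection{Proof of Theorem \ref{main} (I): Removing the Pole at $[1/2]$}

It remains to change coordinates. Fix $\alpha\ge 1$, put $\psi=\psi(\alpha)$, and let $f:=7^{-\lfloor\alpha/2\rfloor}L_{\alpha}=\sum c_{ij}s^it^j$. By Theorem \ref{estimate}, the $c_{ij}$ lie in the ring $\Z_{(7)}$ of rationals with denominator prime to 7. Choose an integer $k_{\alpha}\equiv -c_{02}\pmod 7$, and set
\[
G:=z^{\psi}f+k_{\alpha}r_L.
\]
By \eqref{orders} and Lemma \ref{cusps}, $G$ has no pole other than $[0]$. The same is true of $x$ and $y$, whose poles have orders 2 and 3, and a curve of genus 1 has no function of degree 1. Cancelling the pole of $G$ term by term, we get
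\[
G=P(x)+yQ(x)
\]
for polynomials $P,Q$. As $y$ has odd order at $[0]$, the functions $1,y$ are independent over $\C(x)$. So $P$ and $Q$ are unique, and they have rational coefficients because $G$ has a rational $q$-expansion. We must show that no prime divides their denominators.

\subsection{Proof of Theorem \ref{main} (II): The Prime 7 and the Term $r_L$}

Let $R:=\Z_{(7)}[x,1/z]$ and $M:=R\oplus yR$. By \eqref{id1} we also have $M=R\oplus tR$. Identity \eqref{id2} reads
\begin{equation}\label{quadratic}
7t^2-(1+16x)t=-\frac{x(1+8x)^2}{1+7x}.
\end{equation}
Thus $7tM\subseteq M$, and so $7^{j-1}t^j\in M$ for all $j\ge 1$.

If $j\ge 2$ and $(i,j)\ne(0,2)$, then $7(i+2j)-32>8(j-2)$, so Theorem \ref{estimate} gives $v_7(c_{ij})\ge j-1$. The terms of $f$ with $j\le 1$ also lie in $M$. Therefore
\[
f\equiv c_{02}t^2\pmod M.
\]
Next, \eqref{id1} and \eqref{id2} give $7zt^2=x+24x^2+64x^3-y-16xy$, that is,
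\[
r_L=zt^2+(1+3x)(y-3x^2).
\]
Since $z=1+7x$ and $7t^2\in M$, we conclude that
\[
G\equiv(c_{02}z^{\psi}+k_{\alpha}z)t^2\equiv(c_{02}+k_{\alpha})t^2\equiv 0\pmod M.
\]
Hence $(1+7X)^nP$ and $(1+7X)^nQ$ lie in $\Z_{(7)}[X]$ for some $n\ge 0$. By Gauss's lemma, so do $P$ and $Q$.

\subsection{Proof of Theorem \ref{main} (III): The Other Primes}

Let $m$ be the least common denominator of the coefficients of $P$ and $Q$, and suppose that a prime $p\ne 7$ divides $m$. The $q$-expansion of $G$ has coefficients in $\Z[1/7]$, and $y\in\Z[[q]]$ by \eqref{id1}. Reducing $mG$ modulo $p$ gives a relation
\[
\overline{mP}(x)+y\,\overline{mQ}(x)=0\quad\text{in }\F_p((q)),
\]
in which the two polynomials are not both zero. Since $x=q+\cdots$ is transcendental over $\F_p$, this forces $y\in\F_p(x)$. Then $t\in\F_p(x)$ by \eqref{id1}.

Now read \eqref{quadratic} in $\F_p(x)$. Its right side has a simple pole at $x=-1/7$. At that point its left side is regular if $t$ is regular, and otherwise has a pole of even order. This contradiction shows that $P,Q\in\Z[X]$.\qed

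\subsection{Proof of Theorem \ref{cong}}

Only Theorem \ref{estimate} is needed here. Since $s,t\in\Z[[q]]$, it shows that $7^{\lfloor\alpha/2\rfloor}$ divides every coefficient of $L_{\alpha}\in\Z[[q]]$. The factor $\Phi_{\alpha}$ in \eqref{Ldef} is a unit of $\Z[[q]]$, so $7^{\lfloor\alpha/2\rfloor}$ divides $d_2(n)$ whenever $8n\equiv 1\pmod{7^{\alpha}}$.\qed

\section{Further Work}\label{further}

\subsection{The Family for $d_3(n)$}

The proof uses little about $\A$ beyond its orders at the cusps and the exponent 20 in Lemma \ref{conjugates}. Changing these numbers gives the following result, conjectured in \cite{BS} and first proved in \cite{CXY}.

\begin{theorem}[Chen--Xu--Yin]
If $n,\alpha\ge 1$ and $6n\equiv 1\pmod{7^{\alpha}}$, then $7^{\lfloor\alpha/2\rfloor}$ divides $d_3(n)$.
\end{theorem}

\begin{proof}
Replace $\A$ by $q^8D_3(q)/D_3(q^{49})=\eta_2^3\eta_{49}^{10}/(\eta_1^{10}\eta_{98}^3)$, which is again modular for $\Gamma_0(98)$. Define $L_0=1$ and $L_{\alpha+1}=U(\A^{\epsilon}L_{\alpha})$. As in Lemma \ref{recursion}, for $\alpha\ge 1$ we get
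\[
L_{\alpha}=\frac{q^{2-\epsilon}}{D_3\bigl(q^{7^{1-\epsilon}}\bigr)}\sum_{n\ge 0}d_3\left(7^{\alpha}n+\frac{5\cdot 7^{\alpha}+1}{6}\right)q^n.
\]
By \eqref{etaorder}, the number 24 in \eqref{ord7} becomes 34. So for odd $\alpha$ the function $L_{\alpha}/t^2$ lies in $\V$ and vanishes at $[1/7]$, and $L_{\alpha}$ has no terms with $w=i+2j\le 4$. The even case of Lemma \ref{low} is unchanged. Since $\A^4=\xi^{16}u(\tau)^3u(7\tau)^3$, the functions $\rho^{28}\A|_{\mu}$ are $B$-integral.

Now run the induction of Theorem \ref{estimate} with the bound $v(c_{ij})\ge\max\{0,7w-41\}$. This is at least $w-5$, so $\rho^5f|_{\mu}$ is $B$-integral. For even $\alpha$ we obtain $v(b_{ij})\ge 7w-41$, which exceeds $-8$ when $w\ge 5$. For odd $\alpha$ we obtain $v(b_{ij})\ge 7w-21$, which exceeds $-8$ when $w\ge 2$. The remaining coefficients are covered by the previous paragraph, and the congruence follows as before.
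\end{proof}

\subsection{Other Primes}

Banerjee and Smoot \cite{BS11} have recently proved a family for $d_2(n)$ modulo powers of 11, on the genus 2 curve $\mathrm{X}_0(22)$, by a still larger computation. Our argument uses the Hauptmodul $t$ of $\mathrm{X}_0(7)$, and $\mathrm{X}_0(11)$ has no Hauptmodul. We leave open whether analogues of Lemmas \ref{coefficients} and \ref{conjugates} give a short proof of that family.

\end{document}
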